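\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\dcm}{\mathbf{DCM}}

\begin{document}

\title{Components of the disjoint compatibility graph \\ of matchings in convex position: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The graph $\dcm_k$ has as vertices the non-crossing perfect matchings of $2k$ points in convex position,
two of them being adjacent when they share no edge and their union is non-crossing.
Aichholzer, Asinowski and Miltzow proved that for $k \geq 9$ its components fall into three isomorphism classes,
with a unique component of the largest order, and they described and counted the other components.
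Their proof is an induction on $k$ whose base cases were checked by computer.
We give a short direct proof of these results that needs no computer.
An edge of $\dcm_k$ is a system of disjoint polygons, and we choose in each component an edge with the fewest polygons.
A few local operations show that these polygons form a chain, from which the component can be read off.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Basic definitions and main results}

Place $2k$ points on a circle and label them clockwise by $1, 2, \dots, 2k$.
A \emph{matching} is a set of $k$ pairwise disjoint chords, its \emph{edges}, that pair up these points.
Two matchings are \emph{disjoint compatible} if no edge belongs to both and their union has no crossing.
This is the adjacency relation of the \emph{disjoint compatibility graph} $\dcm_k$ on the set of all matchings.
Crossings depend only on the cyclic order, so every set of $2k$ points in convex position gives the same graph.
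The \emph{order} of a component is its number of vertices, and $\ell$ always stands for $\lceil k/2 \rceil$.

We give a new proof of the following three theorems of Aichholzer, Asinowski and Miltzow~\cite{aam}.

\begin{theorem}\label{thm:main}
If $k \geq 9$, then the components of $\dcm_k$ fall into exactly three isomorphism classes, of three different orders.
The class of the largest order consists of one component, and each of the other two contains several.
\end{theorem}

For any $k$, call a component \emph{small} if its order is the least that occurs,
\emph{medium} if its order is the second least, and \emph{big} otherwise.
Let $G_p$ be the graph obtained by taking vertices $u_1, \dots, u_p, v_1, \dots, v_p$,
joining $u_a$ to $v_b$ whenever $a \leq b$,
and attaching two leaves to each of these $2p$ vertices.

\begin{theorem}\label{thm:odd}
Suppose that $k$ is odd.
\begin{enumerate}
\item There are $\frac{1}{\ell}\binom{4\ell-2}{\ell-1}$ small components, each a single vertex.
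\item If $k \geq 3$, every medium component is a star $K_{1,\ell-1}$.
If $k \geq 5$, there are $(2\ell-1)\,2^{\ell-3}$ of them.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:even}
Suppose that $k$ is even.
\begin{enumerate}
\item There are $\ell\, 2^{\ell-1}$ small components, each a pair of adjacent vertices.
\item If $k \geq 4$, every medium component is isomorphic to $G_{\ell-1}$, and so has order $6\ell-6$.
If $k \geq 6$, there are $\ell\, 2^{\ell-2}$ of them.
\end{enumerate}
\end{theorem}

\subsection{Background and motivation}

Aichholzer et al.~\cite{compatible} conjectured that, for points in general position,
every non-crossing perfect matching with an even number of edges is disjoint compatible to another one.
Ishaque, Souvaine and T\'oth~\cite{ist} proved this and asked whether the resulting graph is connected.
The theorems above answer that question in the negative.
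For other adjacency relations on matchings in convex position, see~\cite{hhn,mmp}.

The only earlier proof of Theorems~\ref{thm:main}--\ref{thm:even} that we know is the original one
(we describe its arXiv version).
It introduces six kinds of special matchings and shows, by induction from $k-2$ to $k$,
that all remaining matchings lie in one component.
The cases $k=9$ and $k=10$ are verified by computer.
The inductive step needs an odd closed walk in the big component for each $k \geq 8$,
and a case analysis of the ways to insert two edges into a special matching.

Our proof works with the edges of $\dcm_k$ instead of its vertices, and it keeps $k$ fixed.
One extremal argument replaces the induction, the computation, the odd walks and the case analysis.
The same argument produces the pairs and the medium components, which therefore need not be guessed in advance.
They are the cases $n=0,1,2$ of one construction, and one formula counts them all.

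Several ingredients come from earlier work, and we reprove them where they are needed.
From~\cite{aam} we take the description of adjacent matchings by alternating polygons and flippable partitions
(Observation~\ref{obs:groups}), the dual tree,
and the fact that two nested edges on four consecutive points must be flipped together.
The matchings in our chains with at most two tokens are the DB-, DBD-, DBDL- and EDB-matchings of that paper.
The $1$-factor in Proposition~\ref{prop:isolated} appears there as the set of red edges of an I-matching.
Our proof of that proposition adapts the even orientations and the counting argument for odd matchings
used in~\cite{compatible}.
The only result that we quote without proof is the Lagrange inversion formula.

\subsection{Outline of the paper}

Section~\ref{sec:basic} introduces signed polygons, four operations on them, and chains.
Section~\ref{sec:isolated} treats the isolated matchings, and Section~\ref{sec:medium} the pairs and the medium components.
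Section~\ref{sec:big}, which is independent of these two except for its last subsection,
shows that for $k \geq 9$ just one component remains.

\section{Further definitions and basic results}\label{sec:basic}

\subsection{Diagrams}

A \emph{diagram} is a pair of adjacent matchings drawn together, one in red and one in blue.
Their union is a non-crossing $2$-regular graph.
So a diagram is the same as a system of pairwise disjoint convex polygons that uses all $2k$ points as vertices,
with the sides of each polygon colored alternately red and blue.
A polygon has $2m \geq 4$ vertices, and we call $m$ its \emph{size}. The sizes add up to $k$.

Two diagrams are \emph{equivalent} if their matchings lie in the same component of $\dcm_k$.
This is the case when they have the same red matching or the same blue matching,
and when they differ by an exchange of the colors.
For $k \geq 2$ there is, up to this exchange, a unique diagram with one polygon.
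Its matchings are the two \emph{rings}, and its component is the \emph{ring component}.

A matching cuts the disc into $k+1$ convex \emph{faces}, and each edge lies on two of them.
A \emph{boundary edge} is one that joins consecutive points. It is the only edge on one of its faces.

\begin{observation}\label{obs:groups}
The diagrams with red matching $M$ correspond bijectively to the following choices.
Assign each edge of $M$ to one of its two faces,
and divide the edges assigned to each face into groups of at least two, with pairwise disjoint convex hulls.
The polygons of the diagram are these hulls.
\end{observation}

\begin{proof}
Each polygon of a diagram lies in one face of $M$, and its red sides form a group in that face.
Conversely, the edges of a group are alternate sides of their hull, and we color the other sides blue.
Hulls in different faces are disjoint, because some edge separates the two faces
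and this edge belongs to at most one of the two groups.
\end{proof}

\subsection{Gaps and signs}

Removing the polygons of a diagram from the open disc leaves convex regions, the \emph{gaps}.
Every side of a polygon borders one gap, and it is a boundary edge exactly when no other side borders that gap.
Two polygons $Q$ and $R$ \emph{see} each other if they border a common gap.
Equivalently, no third polygon separates them; that is, the convex hull of $Q \cup R$ meets no third polygon.
The side of $Q$ on the common gap is its side \emph{towards} $R$.

Suppose that the convex hull of some of the polygons meets none of the others.
The points between two successive vertices of the hull then make up whole polygons, so their number is even.
Hence the labels of the vertices of the hull alternate in parity.
In particular, this holds for a single polygon.
Direct its sides clockwise. We call it \emph{positive} if all its red sides start at odd points,
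and \emph{negative} if they all start at even points.
Any one directed and colored side determines the sign.

\begin{observation}\label{obs:sign}
If two polygons see each other, then their sides towards each other have the same color
if and only if the polygons have the same sign.
\end{observation}

\begin{proof}
List the vertices clockwise, first $x_1, \dots, x_{2m}$ for one polygon and then $y_1, \dots, y_{2r}$ for the other.
The two sides start at $x_{2m}$ and $y_{2r}$, and these labels have the same parity.
\end{proof}

\subsection{Four operations}

\begin{lemma}\label{lem:operations}
Each of the following operations turns a diagram into an equivalent one.
Polygons that are not mentioned stay as they are.
\begin{description}
\item[Merge.] Two polygons of the same sign that see each other are replaced by their convex hull, with that sign.
\item[Split.] The vertices of a polygon are divided into two cyclic intervals, each of even length at least $4$.
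The polygon is replaced by the hulls of these intervals, which inherit its sign.
\item[Transfer.] A polygon $Q$ of size at least $3$ sees a polygon $R$ of the opposite sign.
The two endpoints of the side of $Q$ towards $R$ pass from $Q$ to $R$. Both polygons keep their signs.
\item[Collapse.] A quadrilateral $R$ sees polygons $Q$ and $S$ through two opposite sides,
and both have the sign opposite to that of $R$. The three polygons are replaced by their convex hull.
\end{description}
\end{lemma}

\begin{proof}
In a merge, the two sides towards each other have the same color, say blue.
We replace them by the other two sides of the quadrilateral that they span, and the red matching does not change.
A split is the inverse operation.

In a transfer, let $e$ be the side of $Q$ towards $R$, and say that it is red.
The side of $R$ towards $Q$ is then blue, so $R$ lies in the face of the red matching on the other side of $e$.
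We move $e$ from the group of $Q$ to the group of $R$.
The new hulls are disjoint and lie in the convex hull of $Q \cup R$, so they meet no other polygon.
Again the red matching does not change.
In these three operations each new polygon retains a directed side of its predecessor, and hence its sign.

In a collapse, the two opposite sides of $R$ have the same color.
We can therefore hand them over simultaneously, as in a transfer, one to $Q$ and one to $S$.
Then $R$ disappears. The enlarged $Q$ and $S$ see each other and have the same sign, so we merge them.
\end{proof}

\subsection{Chains}\label{sec:chains}

If a polygon has exactly two sides that are not boundary edges,
deleting these sides from its boundary leaves two runs of consecutive points. We call them its \emph{banks}.

\medskip

\noindent\textbf{Definition.}
A \emph{chain} is a diagram whose polygons can be numbered $Q_1, \dots, Q_p$ so that
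\begin{enumerate}
\item the pairs that see each other are exactly the pairs $Q_i, Q_{i+1}$, and the signs alternate;
\item for $1<i<p$, the numbers of points in the two banks of $Q_i$ differ by $2$.
\end{enumerate}
A polygon of size $m$ is said to hold $m-2$ \emph{tokens}.
The chain has $n = k-2p$ tokens in all, and its \emph{type} is $(p,n)$.

\medskip

Fix the numbering.
For $i<p$, let $W_i$ be the set of vertices of $Q_1, \dots, Q_i$, and let $c_i$ be the number of tokens in these polygons.
Then $W_i$ is an interval of $4i+2c_i$ consecutive points.

A transfer between $Q_i$ and $Q_{i+1}$ moves one token.
It adds or removes one point at each end of $W_i$, and it changes no other $W_j$.
If the giving polygon has banks, each of them contains at least two points and loses one.
If the receiving polygon has banks, each of them gains a point.
So the result is again a chain, and a second transfer undoes the first.
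The \emph{family} of a chain is the set of chains reachable from it by transfers.
Transfers change neither the signs nor the centers of the intervals $W_i$, which gives the following.

\begin{observation}\label{obs:family}
A family of type $(p,n)$ contains exactly one chain for each distribution of $n$ tokens among $Q_1, \dots, Q_p$.
All these chains are equivalent.
\end{observation}

\section{Small components for odd $k$ (isolated matchings)}\label{sec:isolated}

The \emph{dual tree} of a matching $M$ has the faces of $M$ as vertices, and each edge of $M$ joins its two faces.
Assigning an edge to a face amounts to directing it towards that face.
By Observation~\ref{obs:groups}, $M$ has a neighbor if and only if
its dual tree has an orientation in which no vertex has in-degree $1$.
A \emph{$1$-factor} of a tree is a set of edges that covers each vertex exactly once.

\begin{proposition}\label{prop:isolated}
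A matching is isolated if and only if its dual tree has a $1$-factor.
There are no isolated matchings for even $k$, and there are $\frac{1}{\ell}\binom{4\ell-2}{\ell-1}$ for odd $k$.
\end{proposition}

\begin{proof}
A $1$-factor has $(k+1)/2$ edges, and in any orientation they point to distinct vertices.
If each of these vertices had in-degree at least $2$, the tree would have more than $k$ edges.
So a $1$-factor makes the matching isolated.

Conversely, suppose that the matching is isolated, and root the tree at any vertex $v$.
Working from the leaves to the root, direct the edge between each vertex $w \neq v$ and its parent
so that $w$ gets even in-degree.
This edge points to the parent exactly when the subtree below $w$ has an even number of edges.
The in-degree of $v$ must be $1$, so $k$ is odd.
Moreover, exactly one edge at $v$ has the property that its deletion leaves two trees with an even number of edges each.
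This property does not depend on the root, and $v$ was arbitrary. So the edges that have it form a $1$-factor.

For the count, root the dual tree at the face that contains the arc from $2k$ to $1$.
This is the usual bijection between matchings and ordered rooted trees with $k$ edges.
Let $A(x)$ count the ordered rooted trees that have a $1$-factor (necessarily unique), with $x$ marking the edges of the factor.
If the root is paired with its child $w$, the rest of the tree consists of three sequences of such trees:
those attached to the root before $w$, those attached to $w$, and those attached to the root after $w$.
Thus $A = x(1-A)^{-3}$.
By Lagrange inversion~\cite[Theorem~5.4.2]{stanley},
$A = x\varphi(A)$ with $\varphi(0) \neq 0$ implies $[x^\ell]A = \frac1\ell [t^{\ell-1}]\varphi(t)^\ell$. Hence
\[
[x^\ell]A = \frac{1}{\ell}\,[t^{\ell-1}](1-t)^{-3\ell} = \frac{1}{\ell}\binom{4\ell-2}{\ell-1}. \qedhere
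\]
\end{proof}

\section{Pairs and medium components}\label{sec:medium}

\subsection{Chains with at most two tokens}

Fix a family of type $(p,n)$ with $n \leq 2$.
For $i<p$, let $e_i$ be the side of $Q_i$ towards $Q_{i+1}$, and let $f_i$ be the side of $Q_{i+1}$ towards $Q_i$.
They have different colors by Observation~\ref{obs:sign}.
All other sides are boundary edges.
Every $Q_i$ has two adjacent boundary edges, and hence one of each color.

When all tokens are in $Q_p$, the sides $f_i$ and $e_{i+1}$ are adjacent in the quadrilateral $Q_{i+1}$ for $i+1<p$.
So all the $e_i$ then have the same color, which we may take to be blue.
A transfer from $Q_{i+1}$ to $Q_i$ raises $c_i$ by one, makes $f_i$ the new $e_i$, and leaves the other $e_j$ alone.
Therefore, throughout the family,
\begin{equation}\label{eq:color}
e_i \text{ is blue and } f_i \text{ is red if $c_i$ is even, and the colors are reversed if $c_i$ is odd.}
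\end{equation}

\begin{lemma}\label{lem:neighbors}
Let $C$ be a chain of the family. The diagrams with the same red matching as $C$ are:
\begin{enumerate}
\item[(a)] the chains of the family whose sequence $(c_i)$ arises from that of $C$
by changing any number of $0$s to $1$s and of $1$s to $0$s;
\item[(b)] for each chain in (a) that has a polygon of size $4$, the two splits of this polygon that keep the red matching.
\end{enumerate}
The same holds for the blue matching, with the values $1$ and $2$ in place of $0$ and $1$.
\end{lemma}

\begin{proof}
Let $F_i$ be the face of the red matching that contains $Q_i$.
The red one of $e_i, f_i$ separates $F_i$ from $F_{i+1}$.
Every other red edge is a boundary edge of some $Q_i$, and in Observation~\ref{obs:groups} it has to be assigned to $F_i$.
So all edges go to $F_1, \dots, F_p$, and each of these faces receives one, and hence at least two.
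There are at most $2p+2$ edges.
Thus each $F_i$ has a single group, except that a face with four edges may instead have two groups of two, in two ways.

It remains to consider the diagrams with a single group in each $F_i$.
They differ from $C$ only in the assignment of the separating edges.
Reassigning the edge between $F_i$ and $F_{i+1}$ changes $W_i$ by one point at each end, and it changes no other $W_j$.
By~\eqref{eq:color}, it raises $c_i$ by one if $c_i$ is even, and lowers it by one if $c_i$ is odd.
A set of reassignments leaves at least two edges in every $F_i$ exactly when
the new values satisfy $0 \leq c_1 \leq \dots \leq c_{p-1} \leq n$,
and it then gives the chain of the family with these values.
As $n \leq 2$, only the values $0$ and $1$ can be exchanged.

For the blue matching, odd values are raised and even values are lowered, so only $1$ and $2$ can be exchanged.
\end{proof}

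\begin{lemma}\label{lem:leaves}
The new matching created by a split in Lemma~\ref{lem:neighbors}(b) has degree $1$.
\end{lemma}

\begin{proof}
Suppose that the red matching is kept, and let $N$ be the new blue matching.
Before the split, both tokens lie in one polygon. So all the $c_i$ are even and all the $e_i$ are blue.
Cut the circle at the arc behind a blue boundary edge of $Q_p$, and number the points linearly from there.
In each $Q_i$ a blue side now joins the first vertex to the last.
So the red sides join the first vertex to the second, the third to the fourth, and so on.
This stays true after the split.
Hence the new diagram consists of quadrilaterals $a<b<c<d$ with blue sides $ad$ and $bc$.

A quadrilateral with $d-a$ least consists of four consecutive points.
The only other edge of $N$ that shares a face with $bc$ is then $ad$,
so these two edges form a group in every diagram that contains $N$.
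Delete the four points and repeat. All the groups are forced, so $N$ has only one neighbor.

If the blue matching is kept, argue in the same way with the red sides $f_i$ and a red boundary edge of $Q_1$.
\end{proof}

\begin{proposition}\label{prop:structure}
The component of a chain of type $(p,n)$ is a pair if $n=0$,
a star $K_{1,p}$ if $n=1$, and a copy of $G_p$ if $n=2$.
Up to an exchange of colors, its only diagrams with $p$ polygons are the chains of the family.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:neighbors}.
If $n=0$, the family is a single chain, and its two matchings have no further neighbors.
If $n=1$, the $p$ chains of the family have the same red matching and no other diagram has it,
while each of their blue matchings has degree $1$.

Let $n=2$, and let $C(a,b)$ be the chain with tokens in $Q_a$ and $Q_b$, where $a \leq b$.
Here $c_i$ is $0$ for $i<a$, is $1$ for $a \leq i<b$, and is $2$ for $i \geq b$.
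So two chains have the same red matching exactly when they have the same $b$,
and the same blue matching exactly when they have the same $a$.
Denote these matchings by $v_b$ and $u_a$.
No $u_a$ equals a $v_b$, because the boundary edge in the middle of $Q_1$ keeps its color throughout the family.
By Lemmas~\ref{lem:neighbors} and~\ref{lem:leaves},
the neighbors of $v_b$ are $u_1, \dots, u_b$ and two leaves obtained by splitting $C(b,b)$.
Likewise, the neighbors of $u_a$ are $v_a, \dots, v_p$ and two leaves obtained by splitting $C(a,a)$.
This is $G_p$, and the diagrams that contain a leaf have $p+1$ polygons.
\end{proof}

\subsection{Enumeration}

\begin{proposition}\label{prop:count}
If $p \geq 2$, $n \leq 2$ and $k=2p+n$, then exactly $k\,2^{p-2}$ components contain a chain of type $(p,n)$.
\end{proposition}

\begin{proof}
We count the numbered chains in which $Q_1$ is positive and all tokens lie in $Q_p$.
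There are $2k$ choices for the four consecutive points of $Q_1$.
Each of $Q_2, \dots, Q_{p-1}$ extends the interval used so far by three points at one end and one point at the other,
which gives two choices.
The remaining points form $Q_p$. So there are $2k \cdot 2^{p-2}$ such chains.
By Proposition~\ref{prop:structure} and Observation~\ref{obs:family},
each of our components contains exactly two of them, one for each direction in which its chains can be numbered.
\end{proof}

\section{Big components}\label{sec:big}

\subsection{Survey of the proof}

Call a diagram \emph{minimal} if no equivalent diagram has fewer polygons.
Every component other than an isolated vertex contains one.
A minimal diagram admits no merge and no collapse, and a transfer turns it into another minimal diagram.
From these facts we derive two statements.

\begin{proposition}\label{prop:chain}
Every minimal diagram is a chain.
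\end{proposition}

\begin{proposition}\label{prop:three}
If a minimal chain has type $(p,n)$ with $n \geq 3$, then either $p=1$, or $p=2$ and $k \leq 8$.
\end{proposition}

So for $k \geq 9$ the ring component is the only one not described in Sections~\ref{sec:isolated} and~\ref{sec:medium}.
We prove the two propositions and then compare the orders of the components.

\subsection{Minimal diagrams are chains (proof of Proposition~\ref{prop:chain})}

In a minimal diagram, polygons that see each other have opposite signs, since they cannot be merged.
In particular, no gap borders three polygons.

Call a side \emph{inner} if it is not a boundary edge.
Let $Q$ be a polygon with an inner side $e$, towards $R$ say.
If $Q$ has size at least $3$, transfer $e$ to $R$.
The gaps behind the two sides of $Q$ adjacent to $e$ now become part of the gap between $Q$ and $R$.
The new diagram is also minimal, so no third polygon borders this gap.
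Therefore those two sides were boundary edges.
It follows that the transfer replaces $e$ by a new inner side towards $R$ and does not touch the other inner sides of $Q$.
If $Q$ has exactly two inner sides, each of its banks loses one point.

Repeat this until $Q$ is a quadrilateral.
Since no collapse is possible, no two of its inner sides are opposite.
So it has at most two inner sides, and if it has two, its banks contain $1$ and $3$ points.
Hence the original polygon $Q$ sees at most two polygons, and if it sees two, the lengths of its banks differ by $2$.

Finally, consider the graph on the polygons in which two are joined when they see each other.
It is connected, as one finds by following a segment from one polygon to another.
It has no cycle, because each gap borders at most two polygons and each side cuts the disc in two.
Its degrees are at most $2$, so it is a path. \hfill\qed

\subsection{Chains with three or more tokens (proof of Proposition~\ref{prop:three})}

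The point is that a quadrilateral can travel around a large polygon.

\begin{lemma}\label{lem:rotate}
Suppose that a polygon $Q$ of size at least $5$ sees a quadrilateral $R$ of the opposite sign,
and let $Y$ be the set of vertices of $Q$ and $R$.
For any four cyclically consecutive points of $Y$,
there is an equivalent diagram in which $R$ consists of these points and $Q$ of the rest of $Y$,
while the signs and all other polygons are unchanged.
\end{lemma}

\begin{proof}
Number the points of $Y$ clockwise by $1, \dots, t$, where $t \geq 14$, so that $R=\{1,2,3,4\}$.
The hull of $Y$ meets no other polygon, so the other polygons do not obstruct the following operations.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
operation & polygon with the sign of $R$ & polygons with the sign of $Q$ \\ \hline
start & $\{1,2,3,4\}$ & $\{5,\dots,t\}$ \\
split & $\{1,2,3,4\}$ & $\{5,6,7,8\}$, \ $\{9,\dots,t\}$ \\
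transfer $9$ and $t$ & $\{t,1,2,3,4,9\}$ & $\{5,6,7,8\}$, \ $\{10,\dots,t-1\}$ \\
transfer $4$ and $9$ & $\{t,1,2,3\}$ & $\{4,\dots,9\}$, \ $\{10,\dots,t-1\}$ \\
merge & $\{t,1,2,3\}$ & $\{4,\dots,t-1\}$
\end{tabular}
\end{center}
The first transfer is allowed because $\{9,\dots,t\}$ has at least six points.
We have shifted $R$ by one position in $Y$, and repeating this reaches every position.
\end{proof}

Now suppose that a minimal chain has $n \geq 3$, and that either $p \geq 3$, or $p=2$ and $k \geq 9$.
Move all tokens to $Q_1$, and let $R$ be the quadrilateral $Q_2$.
\begin{itemize}
\item If $p \geq 3$, put $Q=Q_1$ and $S=Q_3$.
\item If $p=2$, then $Q_1$ has size $k-2 \geq 7$.
Split it into a quadrilateral $S$, on the four points that follow $R$, and a polygon $Q$.
\end{itemize}
In both cases $Q$ has size at least $5$, and $R$ sees $Q$ and $S$, which both have the sign opposite to that of $R$.

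The polygon $S$ lies behind some side $xy$ of the convex hull of $Q \cup R$.
No polygon separates $S$ from $xy$, since it would also separate $S$ from $R$.
By Lemma~\ref{lem:rotate}, we can move $R$ to the four consecutive vertices of this hull that have $x$ and $y$ in the middle.
Then $R$ sees $S$ through $xy$, and it sees $Q$ through the opposite side.
A collapse now replaces $Q$, $R$ and $S$ by one polygon.
This leaves $p-2$ polygons in the first case and one polygon in the second, contrary to minimality. \hfill\qed

\subsection{The orders of the components}

\begin{lemma}\label{lem:order}
If a diagram has a polygon of size $m \geq 4$, then its component has order at least $(m-1)(m-2)$.
\end{lemma}

\begin{proof}
The $m$ red sides of the polygon can be divided in $m(m-3)/2$ ways into two cyclic intervals of length at least two.
These splits and the diagram itself give $1+m(m-3)/2$ neighbors of the red matching,
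each of which contains a blue side of the polygon.
Symmetrically, the blue matching has at least as many neighbors, and none of them contains a blue side.
The total is $2+m(m-3) = (m-1)(m-2)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:odd} and~\ref{thm:even}]
Proposition~\ref{prop:isolated} accounts for the isolated vertices.
By Proposition~\ref{prop:chain}, every other component contains a minimal chain, of some type $(p,n)$ with $k=2p+n$.
Chains of every such type with $p \geq 1$ exist.
For $n \leq 2$, Propositions~\ref{prop:structure} and~\ref{prop:count} give the following components.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c}
$k$ & $(p,n)$ & component & order & number (for $p \geq 2$) \\ \hline
even, $k \geq 2$ & $(\ell,0)$ & pair & $2$ & $\ell\,2^{\ell-1}$ \\
odd, $k \geq 3$ & $(\ell-1,1)$ & $K_{1,\ell-1}$ & $\ell$ & $(2\ell-1)\,2^{\ell-3}$ \\
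even, $k \geq 4$ & $(\ell-1,2)$ & $G_{\ell-1}$ & $6\ell-6$ & $\ell\,2^{\ell-2}$
\end{tabular}
\end{center}
For $k=2$ the only component is the pair of rings, in agreement with the formula in the first row.

If $n \geq 3$, then $p \leq 2$ by Proposition~\ref{prop:three}.
Collecting the tokens gives a polygon of size $m = n+2 \geq \max\{5, k-2\}$.
For odd $k$ we have $(m-1)(m-2) > m+2 \geq k \geq \ell$.
For even $k$ we have $m \geq 6$, and so $(m-1)(m-2) > 3m \geq 6\ell-6$.
By Lemma~\ref{lem:order}, such a component is larger than those in the table.
This proves Theorems~\ref{thm:odd} and~\ref{thm:even}.

Finally, let $k \geq 9$. The ring component contains a minimal chain of type $(1,k-2)$, so it is big.
By Proposition~\ref{prop:three}, every minimal chain with $n \geq 3$ has $p=1$, so there is no other big component.
The numbers of small and of medium components both exceed $1$, and Theorem~\ref{thm:main} follows.
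\end{proof}

\section{Concluding remarks}

The proof accounts for the threshold $9 = 5+2+2$.
The last step of the reduction needs a polygon of size $5$, a quadrilateral that travels around it,
and a second quadrilateral that is passed on the way.

For $k \leq 6$ our argument lists all components.
For $k=7$ and $k=8$ it leaves room for one further big component and no more,
since the chains of type $(2,k-4)$ are all equivalent by Observation~\ref{obs:family} and Lemma~\ref{lem:rotate}.
The computation reported in~\cite{aam} shows that a second big component does occur for these two values.
That fact is not part of the three theorems, and we have neither used nor reproved it.

\begin{thebibliography}{9}

\bibitem{aam}
O.~Aichholzer, A.~Asinowski, and T.~Miltzow.
Disjoint compatibility graph of non-crossing matchings of points in convex position.
\textit{Electron.\ J.\ Combin.}, 22:1 \#P1.65 (2015); arXiv:1403.5546.

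\bibitem{compatible}
O.~Aichholzer, S.~Bereg, A.~Dumitrescu, A.~Garc\'ia, C.~Huemer, F.~Hurtado, M.~Kano, A.~M\'arquez,
D.~Rappaport, S.~Smorodinsky, D.~Souvaine, J.~Urrutia, and D.~R.~Wood.
Compatible geometric matchings.
\textit{Comput.\ Geom.}, 42 (2009), 617--626; arXiv:0709.3375.

\bibitem{hhn}
C.~Hernando, F.~Hurtado, and M.~Noy.
Graphs of non-crossing perfect matchings.
\textit{Graphs Combin.}, 18 (2002), 517--532.

\bibitem{ist}
M.~Ishaque, D.~L.~Souvaine, and C.~D.~T\'oth.
Disjoint compatible geometric matchings.
\textit{Discrete Comput.\ Geom.}, 49:1 (2013), 89--131.

\bibitem{mmp}
M.~Milich, T.~M\"utze, and M.~Pergel.
On flips in planar matchings.
arXiv:2002.02290 (2020).

\bibitem{stanley}
R.~P.~Stanley.
\textit{Enumerative Combinatorics}, Volume~2.
Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
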